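\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{cla}[dfn]{Claim}
\newtheorem{Que}[dfn]{Question}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\CP{\mathbb{CP}}
\def\Sp{\mathcal{S}_{p}}
\def\AS{A_{\mathcal{S}}}
\def\ind{\mathrm{ind}}
\def\disk{\mathrm{disk}}
\def\ECH{\mathrm{ECH}}
\def\lk{\mathrm{lk}}

\begin{document}
\pagestyle{plain}

\title{Birkhoff sections of disk type and the first ECH spectrum for dynamically convex lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that every dynamically convex Reeb flow on a standard lens space $L(p,q)$ has a Birkhoff section of disk type. This answers a question stated by Schneider and by Shibata. Next we show that on $L(p,1)$, for every $p$, the first ECH spectrum of a dynamically convex contact form equals the least contact area of such a section. No non-degeneracy is assumed. Shibata proved this formula for $p=2,3$ when the form is strictly convex or non-degenerate. We also determine the first spectral invariant in every homology class of $L(p,1)$, and show that the least area is attained and that every minimizing binding is elliptic. The formula fails on every $L(p,q)$ with $1<q<p$. The main tool is a lower bound for the ECH index of multiply covered curves in a cobordism.
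\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $p>q>0$ be coprime, and let the generator of $G=\ZZ/p$ act on $\CC^2$ by $(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,e^{2\pi iq/p}z_2)$. The form $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$ induces the standard contact structure $\xi$ on $S^3$ and on $L(p,q)=S^3/G$. Unless we say otherwise, contact forms define $\xi$ with its coorientation. A contact form $\lambda$ on $L(p,q)$ then corresponds to a $G$-invariant star-shaped domain $X\subset\CC^2$, and its lift to $S^3$ is $\tilde\lambda=\lambda_0|_{\partial X}$. We write $R$ for the Reeb vector field, $A(\gamma)=\int_\gamma\lambda$ for the action of a periodic orbit, and $\gamma^k$ for its $k$-fold cover. An orbit is elliptic if the eigenvalues of its linearized return map have modulus one.

The form $\lambda$ is \emph{dynamically convex} if $\mu_{\disk}(\gamma)\ge3$ for all contractible orbits, where $\mu_{\disk}$ is the Conley--Zehnder index in a trivialization that extends over a capping disk. We call $\lambda$ \emph{strictly convex} if $\partial X$ has positive definite second fundamental form. This implies dynamical convexity \cite{HWZ2}.

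By a \emph{Birkhoff section of disk type} we mean an immersed closed disk whose boundary covers a simple orbit $\gamma$, whose interior is embedded in the complement of $\gamma$ and transverse to $R$, and which every other trajectory meets infinitely often in both time directions.

Hofer, Wysocki and Zehnder \cite{HWZ2} found such a section for every dynamically convex form on $S^3$. Hryniewicz and Salom\~ao \cite{HrS} did the same for $L(2,1)$, and Schneider \cite{Sch} for $L(p,1)$. Shibata \cite{Shi1} treated non-degenerate forms on $L(p,p-1)$. The case of a general lens space is stated as a question in \cite[\S1.1]{Sch}, \cite[Question 1.10]{Shi1} and \cite[Question 1.9]{Shi2}.

A second problem is to compute the least area of such a section. On $S^3$, Hryniewicz, Hutchings and Ramos \cite{HHR} showed that it is the first ECH spectrum $c_1^{\ECH}$. Shibata proved the same for $L(2,1)$ in \cite{Shi1} and for $L(3,1)$ in \cite[Theorem 1.10]{Shi2}, assuming that $\lambda$ is either strictly convex, or non-degenerate and dynamically convex. We solve the first problem for all $L(p,q)$ and the second for all $L(p,1)$.

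\begin{dfn}
A \emph{Hopf orbit} in $S^3$ is an unknotted simple orbit with self-linking number $sl=-1$. A simple orbit $\gamma$ in $L(p,q)$ is \emph{$p$-unknotted} if $\gamma^p$ bounds an immersed disk, called a $p$-disk, whose interior is embedded in the complement of $\gamma$. Let $\Sp=\Sp(\lambda)$ be the set of $p$-unknotted simple orbits with rational self-linking number $-1/p$, and put
\[
\AS(\lambda)=\inf_{\gamma\in\Sp(\lambda)}A(\gamma).
\]
\end{dfn}

We normalize the rational self-linking number as in \cite{HrS,Shi2}: for a $p$-unknotted orbit it is $1/p$ times the self-linking number of the preimage in $S^3$. We will use the following known results.

\begin{them}\label{thm:known}
\begin{enumerate}
\item \cite[Theorems 1.7 and 1.8]{Hr} For a dynamically convex form on $S^3$, every Hopf orbit bounds an embedded Birkhoff section of disk type. The orbit through any fixed point of its return map is again a Hopf orbit.
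\item \cite[Corollary 1.8]{HrS}, cf.\ \cite[Theorem 1.8]{Shi2}. For a dynamically convex form on $L(p,q)$ and a simple orbit $\gamma$, the orbit $\gamma^p$ bounds a Birkhoff section of disk type if and only if $\gamma\in\Sp$.
\end{enumerate}
\end{them}

By Stokes' theorem the section in (2) has $d\lambda$-area $pA(\gamma)$.

\subsection{Existence of a Birkhoff section}

\begin{them}\label{thm:exist}
Let $\lambda$ be any dynamically convex contact form on $L(p,q)$. Then $\Sp(\lambda)$ contains two orbits whose preimages in $S^3$ have linking number one. In particular, the Reeb flow has a Birkhoff section of disk type.
\end{them}

\subsection{The first ECH spectrum and the area of a Birkhoff section}
For $\Gamma\in H_1(L(p,q))$, let $c(\lambda,\Gamma)$ be the smallest positive ECH spectral invariant in the class $\Gamma$; see \S\ref{sub:ech}. For $\Gamma=0$ it is $c_1^{\ECH}(L(p,q),\lambda)$. The following upper bound holds on all lens spaces.

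\begin{them}\label{thm:upper}
Let $\lambda$ be a dynamically convex contact form on $L(p,q)$ and let $\gamma\in\Sp(\lambda)$. Then $c(\lambda,k[\gamma])\le kA(\gamma)$ for all $k\geq1$. In particular $c_1^{\ECH}(L(p,q),\lambda)\le p\AS(\lambda)$.
\end{them}

Our main theorem says that this bound is sharp when $q=1$. Let $H\in H_1(L(p,1))$ be the class of a fiber of the circle bundle $L(p,1)\to\CP^1$, oriented by $\lambda_0$.

\begin{them}\label{thm:main}
Let $p\ge2$ and let $\lambda$ be any dynamically convex contact form on $L(p,1)$.
\begin{enumerate}
\item The infimum $\AS(\lambda)$ is attained, and $c(\lambda,kH)=k\AS(\lambda)$ for $1\le k\le p$.
\item Every $\gamma\in\Sp$ with $A(\gamma)=\AS(\lambda)$ is elliptic and has $\mu_{\disk}(\gamma^p)=3$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:main}
\frac1p\,c_1^{\ECH}(L(p,1),\lambda)=\min_{\gamma\in\Sp}\int_\gamma\lambda=\min_{\gamma\in\Sp,\ \mu_{\disk}(\gamma^p)=3}\int_\gamma\lambda .
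\end{equation}
\end{them}

In the convex case, results of Akopyan--Karasev and of Abbondandolo--Edtmair--Kang allow us to drop the condition on the knot type.

\begin{cor}\label{cor:convex}
If $(L(p,1),\lambda)$ is strictly convex, then $c_1^{\ECH}(L(p,1),\lambda)$ is $p$ times the least action of a periodic orbit of $\lambda$. It is also equal to the least action of a closed characteristic on $\partial X$.
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{cor:convex}]
Let $a$ and $\tilde a$ be the least actions for $\lambda$ and $\tilde\lambda$. Clearly $\tilde a\le pa\le p\AS(\lambda)$. An orbit of $\tilde\lambda$ of action $\tilde a$ is $G$-invariant by \cite[\S2.1]{AK} and is a Hopf orbit by the main theorem of \cite{AEK}. Its image lies in $\Sp$ by Lemma \ref{lem:lift} below. So $p\AS(\lambda)\le\tilde a$, and \eqref{eq:main} applies.
\end{proof}

\begin{rem}
The assumption $q=1$ in \eqref{eq:main} is necessary. Let $1<q<p$ and let $X$ be a nearly round irrational ellipsoid. The quotient of $\partial X$ has just two simple orbits $e_1,e_2$, of nearly equal action, and $[e_1]=q[e_2]$. The orbit set $e_1e_2^{p-q}$ is null-homologous. By \S\ref{sub:ech}, $c_1^{\ECH}\le A(e_1)+(p-q)A(e_2)<p\AS$.
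\end{rem}

We do not obtain a spectral formula for $\AS$ when $q\ne1$. Theorem \ref{thm:upper} gives one inequality in the following question, and Theorem \ref{thm:main} answers it for $q=1$.

\begin{Que}
Is $\AS(\lambda)=\min_\Gamma c(\lambda,\Gamma)$ for every dynamically convex $(L(p,q),\lambda)$?
\end{Que}

\subsection{Idea and outline of this paper}
Theorem \ref{thm:exist} is proved in \S\ref{sec:exist}. As in \cite{HWZ3}, we stretch lines in $\CP^2$ along $\partial X$. We do this twice. An invariant line gives an invariant collection of orbits, and a generic line gives a Hopf orbit. Since two lines meet once, the collection links the Hopf orbit at most once. This forces the collection to lie on a single Hopf orbit. No equivariant transversality is needed.

Theorem \ref{thm:upper} is proved in \S\ref{sec:upper} by increasing $\lambda$ until it becomes the form of a long ellipsoid. The deformation is a variant of Giroux's interpolation between forms supported by one open book \cite{Gi}. On $S^3$, the closest result is Edtmair's embedding into a cylinder \cite{Ed}.

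The main work is the lower bound in Theorem \ref{thm:main}. In \cite{Shi2} it comes from a list of all curves counted by the $U$-map, and this list depends on $p=3$. We use instead the cobordism map to a small, nearly round ellipsoid. The usual difficulty is that multiple covers in a cobordism can have negative ECH index. In \S\ref{sec:index} we bound their index from below in terms of rotation numbers. This bound is modelled on the inequalities of Hutchings in \cite[\S5]{H1} and \cite[\S4]{H4}, where nearly degenerate orbits are also used to control multiple covers. In \S\ref{sec:nondeg} we show that, under dynamical convexity, the index lost to multiple covers is outweighed by the index gained on the ellipsoid. The part of the curve that reaches the ellipsoid then consists of embedded cylinders, whose positive ends are the required orbits. In \S\ref{sec:deg} we pass to degenerate forms and finish the proof.

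\section{Preliminaries}

\subsection{Conley--Zehnder index and rotation numbers}
For $t\in\RR$ put $\nu(t)=\lfloor t\rfloor+\lceil t\rceil$. This function is odd and nondecreasing, and $\nu(t+1)=\nu(t)+2$. Let $\theta_\tau(\gamma)$ be the rotation number, in full turns, of the linearized flow along an orbit $\gamma$ in a trivialization $\tau$ of $\xi$. If $\gamma$ is non-degenerate, its Conley--Zehnder index is $\nu(\theta_\tau(\gamma))$. For degenerate orbits we use the lower semicontinuous extension of \cite{HWZ2}.

For contractible $\gamma$, let $\rho(\gamma)$ be the rotation number in the disk trivialization. Then $\mu_{\disk}(\gamma)\ge3$ if and only if $\rho(\gamma)>1$, and $\mu_{\disk}(\gamma)=3$ implies $\rho(\gamma)\le2$. For an arbitrary orbit in $L(p,q)$ put $\rho(\gamma)=\rho(\gamma^p)/p$. A simple orbit in $S^3$ has rotation number $\rho(\gamma)+sl(\gamma)$ in its Seifert framing.

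We say that $\lambda$ is \emph{dynamically convex up to $L$} if $\rho>1$ for all contractible orbits of action at most $L$. By the Arzel\`a--Ascoli theorem and the continuity of $\rho$, this condition is $C^\infty$-open. On $S^3$ it implies that an orbit with $A\le L$ and $\rho\le2$ is simple, because a $j$-fold cover has $\rho>j$.

\begin{lem}\label{lem:limit}
Let $\lambda_n\to\lambda$ in $C^\infty$ on $S^3$, with $\lambda$ dynamically convex up to $L$. Let $\gamma_n$ be Hopf orbits of $\lambda_n$ with $\mu_{\disk}=3$ and action at most $L$. Then a subsequence converges to a Hopf orbit of $\lambda$ with $\mu_{\disk}=3$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:limit}]
A subsequence converges smoothly to an orbit $\gamma$ with $\rho(\gamma)\le2$. So $\gamma$ is simple, and it is transversely isotopic to $\gamma_n$ for large $n$. Its index is at most $3$ by semicontinuity and at least $3$ by assumption.
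\end{proof}

\begin{lem}\label{lem:lift}
A simple orbit $\gamma$ in $L(p,q)$ belongs to $\Sp$ if and only if its preimage in $S^3$ is a single Hopf orbit.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:lift}]
The $p$-unknotted knots in $L(p,q)$ are those whose exterior is a solid torus; see \cite{BE} or \cite[\S3]{Shi2}. The preimage of such a knot is an unknot. Conversely, suppose that the preimage is an unknot. The exterior of $\gamma$ is then finitely covered by a solid torus. So it is irreducible and has compressible torus boundary, and hence it is a solid torus. The conditions on the self-linking numbers agree by our normalization.
\end{proof}

\subsection{$J$-holomorphic curves}
We consider finite energy curves in four-dimensional symplectic manifolds with cylindrical ends over non-degenerate contact forms. All almost complex structures are compatible, and on the ends they are translation invariant, preserve $\xi$ and send $\partial_s$ to $R$. Curves are connected and nonconstant. Fix a trivialization $\tau$ over each simple orbit. We write $c_\tau$ and $Q_\tau$ for the relative first Chern number and the relative intersection pairing \cite{H3}.

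Let $a$ be an end of a curve $C$ at the $m_a$-fold cover of a simple orbit $\gamma$. Put
\[
\theta_a=\pm m_a\theta_\tau(\gamma),\qquad l_a=\lfloor\theta_a\rfloor,\qquad x_a=\theta_a-l_a\in[0,1),
\]
where $\pm$ is the sign of the end. The Fredholm index and the normal Chern number are
\begin{equation}\label{eq:ind}
\begin{split}
\ind(C)&=-\chi(C)+2c_\tau(C)+\sum_a\nu(\theta_a),\\
c_N(C)&=-\chi(C)+c_\tau(C)+\sum_al_a .
\end{split}
\end{equation}
If $g(C)$ is the genus and $h(C)$ is the number of ends with $x_a=0$, then
\begin{equation}\label{eq:cN}
2c_N(C)=\ind(C)-2+2g(C)+h(C).
\end{equation}
Siefring's intersection number is
\begin{equation}\label{eq:star}
C*C'=Q_\tau(C,C')+\sum_{(a,b)}\max(m_al_b,m_bl_a).
\end{equation}
The sum is over pairs of an end $a$ of $C$ and an end $b$ of $C'$ which have the same sign and cover the same simple orbit. We put $\kappa(C)=C*C-c_N(C)$. Positivity of intersections and the adjunction formula give the following.

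\begin{prp}[\cite{Si}, see also {\cite[Chapter 4]{We2}}]\label{prp:siefring}
Let $C$ and $C'$ be somewhere injective curves with different images. Then $C*C'\ge0$, and
\[
\kappa(C)\ge2\delta(C)+\sum_a\big(\gcd(m_a,l_a)-1\big).
\]
Here $\delta(C)\ge0$ vanishes exactly when $C$ is embedded. Equality holds if $C$ has only one end and this end is at a simple orbit.
\end{prp}

For example, let $C$ be a plane in $\RR\times S^3$, or in the completion $\CC^2$ of $X$, asymptotic to a simple orbit $\gamma$ with $\mu_{\disk}(\gamma)=3$. Then
\begin{equation}\label{eq:plane}
\ind(C)=2,\qquad c_N(C)=0,\qquad sl(\gamma)+1=C*C=2\delta(C).
\end{equation}

The next lemma is known. The argument goes back to \cite{HWZ1,HWZ2}, and more general results are in \cite{HSS}. We include the short proof.

\begin{lem}\label{lem:hopf}
Let $\gamma$ be an orbit with $\mu_{\disk}(\gamma)=3$ of a non-degenerate form on $S^3=\partial X$ which is dynamically convex up to $A(\gamma)$.
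\begin{enumerate}
\item A genus zero curve in $\RR\times S^3$ whose only positive end is at $\gamma$ is either the trivial cylinder or a plane.
\item If $sl(\gamma)=-1$ and some plane in $\RR\times S^3$ or in $\CC^2$ is asymptotic to $\gamma$, then $\gamma$ is a Hopf orbit.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:hopf}]
(1) Suppose that the curve is not the trivial cylinder, and let $r$ be the number of its negative ends. Since $\gamma$ is simple, the $\xi$-component of its differential is not identically zero. By \cite{HWZ1}, the number of zeros of this component is $W_+-W_--(1-r)\ge0$. Here $W_\pm$ is the total asymptotic winding number at the ends of sign $\pm$, in the global trivialization. The winding bounds of \cite{HWZ1} give $W_+\le\lfloor\rho(\gamma)\rfloor=1$ and $W_-\ge2r$, because the negative ends have $\rho>1$. Hence $r=0$ and $W_+=1$.

(2) First let the plane be in $\RR\times S^3$. Since $W_+=1$, its slice at a high level is a longitude of $\gamma$ which has linking number $sl(\gamma)+1=0$ with $\gamma$. By positivity of intersections the plane misses $\RR\times\gamma$. So this longitude is contractible in $S^3\setminus\gamma$, and $\gamma$ is unknotted by Dehn's lemma.

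Now suppose that there is a plane in $\CC^2$ but none in $\RR\times S^3$. By (1) and SFT compactness \cite{BEHWZ}, the space of planes in $\CC^2$ asymptotic to $\gamma$ is compact. So their union is closed, and it is not all of $\CC^2$, because they approach $\RR\times\gamma$ uniformly. By \eqref{eq:plane} each of them is embedded, with $\ind=2$ and $c_N=0$. Such a curve is regular, and nonzero elements of the kernel of its normal operator have no zeros \cite{We1}. So the union is also open. This is a contradiction.
\end{proof}

\subsection{ECH on lens spaces}\label{sub:ech}
We use embedded contact homology over $\ZZ/2$, and refer to \cite{H2,H3} for its construction. A holomorphic current is a finite sum $\mathcal C=\sum d_iC_i$ of distinct somewhere injective curves with positive integer coefficients. If it goes from the orbit set $\prod\alpha_i^{m_i}$ to the orbit set $\prod\beta_i^{n_i}$, its ECH index is
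\begin{equation}\label{eq:I}
I(\mathcal C)=c_\tau(\mathcal C)+Q_\tau(\mathcal C,\mathcal C)+\sum_i\sum_{j=1}^{m_i}\nu(j\theta_\tau(\alpha_i))+\sum_i\sum_{j=1}^{n_i}\nu(-j\theta_\tau(\beta_i)).
\end{equation}
The index is additive under concatenation, and it is nonnegative in a symplectization with generic $J$. In $\RR\times L(p,q)$ it depends only on the two orbit sets $\alpha,\beta$, and we also write it as $I(\alpha,\beta)$.

Let $Y=L(p,q)$. By \cite{T,KM}, the group $\ECH(Y,\xi,\Gamma)$ has a basis $\zeta_0,\zeta_1,\dots$, where $\zeta_j$ has relative degree $2j$ and $U\zeta_{j+1}=\zeta_j$. For $\Gamma=0$ we have $\zeta_0=[\emptyset]$. Put $\sigma_\Gamma=\zeta_0$ if $\Gamma\ne0$, and $\sigma_0=\zeta_1$. For non-degenerate $\lambda$, define $c(\lambda,\Gamma)$ as the infimum of those $L$ for which $\sigma_\Gamma$ is represented by a cycle of generators of action less than $L$. It extends $C^0$-continuously to all contact forms, and $c(f\lambda,\Gamma)\ge c(\lambda,\Gamma)$ for functions $f\ge1$ \cite{H2}. By definition of the ECH spectrum, $c(\lambda,0)=c_1^{\ECH}(Y,\lambda)$.

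Let $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le1\}$ with $a/b\notin\QQ$. The simple orbits of $\partial E(a,b)/G$ are $e_1=\{z_2=0\}$ and $e_2=\{z_1=0\}$, with actions $a/p$ and $b/p$. Both are elliptic, so the differential vanishes. Since $U$ lowers action, $\zeta_0,\zeta_1,\dots$ are the orbit sets in the class $\Gamma$ listed by increasing action. In particular, $\sigma_\Gamma$ is the nonempty orbit set of least action in its class.

\begin{prp}[{\cite[Theorem 1.9]{HT}}, with \cite{CG} for the index]\label{prp:cob}
Let $X'\subset\operatorname{int}X$ be invariant star-shaped domains which give non-degenerate forms $\lambda'$ and $\lambda$. Let $J$ be generic on the completion $(\CC^2\setminus0)/G$ of $(X\setminus\operatorname{int}X')/G$. For every $L$ there is a chain map from the complex of $\lambda$ to that of $\lambda'$, both in action less than $L$, which is compatible with the canonical isomorphism on ECH. If $\beta$ occurs in the image of $\alpha$, then there is a broken $J$-holomorphic current from $\alpha$ to $\beta$ of total ECH index zero.
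\end{prp}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Choose an open round ball centered at $0$ which contains $X$. Compactify it to $\CP^2$ by adding a line $\ell_\infty$, and let $S$ be the area of a line. The action of $G$ extends to $\CP^2$. It fixes $0$ and the point $y_0\in\ell_\infty$ on the $z_1$-axis.

For orbits $\delta$ and $\gamma$ in $S^3$ with $\gamma$ simple, put $\lk'(\delta,\gamma)=1$ if $\delta$ covers $\gamma$. Otherwise let $\lk'(\delta,\gamma)$ be the linking number $\lk(\delta,\gamma)$, counted with the multiplicity of $\delta$.

\begin{prp}\label{prp:twolines}
Suppose that $\lambda$ is non-degenerate and dynamically convex up to $S$. Then $\tilde\lambda$ has a Hopf orbit $\gamma$ with $\mu_{\disk}(\gamma)=3$ and $A(\gamma)\le S$, and orbits $\delta_1,\dots,\delta_N$ with $N\ge1$ and $\sum A(\delta_j)\le S$, such that the union of the images of the $\delta_j$ is $G$-invariant and
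\begin{equation}\label{eq:link}
\sum_{j=1}^N\lk'(\delta_j,\gamma)\le1 .
\end{equation}
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{prp:twolines}]
Let $W=\CP^2\setminus\operatorname{int}X$, and let $\widehat W$ be its completion. Take an almost complex structure on $\CP^2$ which is standard near $\ell_\infty$ and cylindrical near $\partial X$, and a point $y\in\ell_\infty$. Stretch the neck along $\partial X$. For each length of the neck there is a unique holomorphic line through $0$ and $y$, and it is embedded \cite{Gr}. A subsequence of these lines converges to a connected building of genus zero \cite{BEHWZ}.

By Stokes' theorem every curve in $\widehat W$ meets $\ell_\infty$, and so has positive intersection number with it. The total intersection number is one. Hence the top level contains exactly one nonconstant component, and it is somewhere injective and passes through $y$. We call it the \emph{top curve}. It has at least one negative end, because the building passes through $0$. The total action of its ends is at most $S$. Capping its ends by chains in $X$ gives the class of a line.

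First take a $G$-invariant structure $J$ and $y=y_0$. By uniqueness the lines are $G$-invariant. Hence so is the image of the top curve $C$. Let $\delta_1,\dots,\delta_N$ be the orbits at its ends.

Next perturb $J$ to a generic $J'$ in the open set obtained from $\operatorname{int}W$ by removing $C$ and a small closed neighborhood of $\ell_\infty$. The curve $C$ is still $J'$-holomorphic. Any other somewhere injective curve which meets $\ell_\infty$ and has a negative end passes through this open set, and so is regular. Among these curves, consider those of index at most one which have intersection number one with $\ell_\infty$. They meet $\ell_\infty$ in a set of measure zero. Choose $y\in\ell_\infty\setminus C$ outside this set, and let $C'$ be the top curve for $(J',y)$. Then $C'\ne C$ and $\ind(C')\ge2$. In the global trivialization $c_\tau(C')=3$, so
\[
2\le\ind(C')=4-\sum_{\text{ends}}(\mu_{\disk}-1).
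\]
Each term of the sum is at least $2$. So $C'$ has a single end, at an orbit $\gamma$ with $\mu_{\disk}(\gamma)=3$. This orbit is simple.

By Lemma \ref{lem:hopf}(1), the first nontrivial curve below $C'$ is a plane asymptotic to $\gamma$, in $\RR\times S^3$ or in $\CC^2$. Cut an approximating line at a level of the neck where $C'$ is close to $\gamma$. The slice is transversely isotopic to $\gamma$, and it bounds an embedded holomorphic disk below this level. So $sl(\gamma)=-1$ by adjunction, and $\gamma$ is a Hopf orbit by Lemma \ref{lem:hopf}(2).

Finally we compute $C*C'$ using the Seifert framing over $\gamma$. Two lines have intersection number one, and the intersection number of the caps in $X$ is a linking number. Thus
\[
Q_\tau(C,C')=1-\sum_{\delta_j\text{ does not cover }\gamma}\lk(\delta_j,\gamma).
\]
In this framing $\gamma$ has rotation number $\rho(\gamma)-1>0$, so every negative end covering $\gamma$ has $l_a\le-1$. Hence each $\delta_j$ which covers $\gamma$ contributes at most $-1$ to the sum in \eqref{eq:star}. Now \eqref{eq:link} follows from $C*C'\ge0$.
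\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exist}]
Take non-degenerate forms $\lambda_n\to\lambda$ on $L(p,q)$. For large $n$, Proposition \ref{prp:twolines} gives orbits $\gamma_n$ and $\delta_{n,j}$. Actions are uniformly bounded below. After passing to a subsequence, $N$ is therefore constant and $\delta_{n,j}\to\delta_j$. By Lemma \ref{lem:limit} we may also assume that $\gamma_n$ converges to a Hopf orbit $\gamma$ of $\tilde\lambda$. The union of the images of the $\delta_j$ is $G$-invariant.

\begin{cla}\label{cla:positive}
For each $j$ and all large $n$, we have $\lk'(\delta_{n,j},\gamma_n)\ge1$.
\end{cla}

\begin{proof}[\bf Proof of Claim \ref{cla:positive}]
If $\delta_j$ does not cover $\gamma$, then $\lk'(\delta_{n,j},\gamma_n)=\lk(\delta_j,\gamma)$ for large $n$. This is positive because $\gamma$ bounds a Birkhoff section.

Let $\delta_j=\gamma^m$. We need only consider those $n$ for which $\delta_{n,j}$ does not cover $\gamma_n$. Take tubular coordinates $(t,z)\in\RR/\ZZ\times\CC$ around $\gamma$ in the Seifert framing, and use $t$ as the time variable. Then $\delta_{n,j}$ and $\gamma_n$ are graphs of $m$-periodic solutions of the same equation $\dot z=V_n(t,z)$. Their difference never vanishes, and its winding number over $[0,m]$ is $\lk(\delta_{n,j},\gamma_n)$. The difference solves a linear equation whose coefficients converge to those of the linearized flow along $\gamma$. Normalize it to have length one at $t=0$. Every subsequence then has a further subsequence converging to a nonzero $m$-periodic solution of the linearized equation. Such a solution has winding number $m(\rho(\gamma)-1)>0$.
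\end{proof}

By Claim \ref{cla:positive} and \eqref{eq:link}, $N=1$. So $\delta_1$ has $G$-invariant image, and either $\delta_1$ covers $\gamma$ or $\lk(\delta_1,\gamma)=1$. In the second case $\delta_1$ comes from a fixed point of the return map of a disk bounded by $\gamma$. In both cases the image of $\delta_1$ is a Hopf orbit, by Theorem \ref{thm:known}(1). By Lemma \ref{lem:lift} it projects to an orbit $\alpha\in\Sp$.

By Theorem \ref{thm:known}(2), $\alpha^p$ bounds a Birkhoff section $D$. We find the second orbit in the usual way \cite{HWZ2,HrS}. The return map of the interior of $D$ preserves an area form of finite total area. So it has a fixed point by Brouwer's translation theorem. The corresponding orbit $\beta$ meets $D$ once. Hence it generates the first homology of the exterior of $\alpha$, and therefore that of $L(p,q)$. Its preimage in $S^3$ is thus connected, and it meets each of the $p$ lifts of $D$ once. By Theorem \ref{thm:known}(1) and Lemma \ref{lem:lift}, $\beta\in\Sp$.
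\end{proof}

\section{Rational open book decompositions and the upper bound}\label{sec:upper}

Let $\gamma$ be a $p$-unknotted orbit in $Y=L(p,q)$. We use positively oriented tubular coordinates $(t,z=re^{2\pi i\vartheta})$, with $t,\vartheta\in\RR/\ZZ$, such that $R=A(\gamma)^{-1}\partial_t$ along $\gamma=\{z=0\}$. Intersection with a $p$-disk defines a generator of $H^1(Y\setminus\gamma;\ZZ)$. Near $\gamma$ this class is represented by
\[
\eta_0=p\,d\vartheta+b\,dt
\]
for an integer $b$ prime to $p$.

\begin{dfn}
A \emph{fibering form} for $(\lambda,\gamma)$ is a closed $1$-form $\eta$ on $Y\setminus\gamma$ in this class such that $\eta(R)>0$, and such that $\eta=\eta_0$ near $\gamma$ for some choice of coordinates as above.
\end{dfn}

A fibering form gives a rational open book which is standard near its binding. We construct one by the classical averaging method for cross sections, cf.\ \cite{Fr}.

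\begin{lem}\label{lem:fibering}
If $\lambda$ is dynamically convex and $\gamma\in\Sp$, then $(\lambda,\gamma)$ has a fibering form.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:fibering}]
By Floquet theory we can choose the coordinates so that the linearized flow over time $tA(\gamma)$ is $e^{2\pi i\theta t}e^{tB}$. Here $\theta$ is the rotation number, and $B$ is a traceless real matrix with real eigenvalues, possibly zero. The angular velocity of $e^{tB}$ at a unit vector $v$ is the quadratic form $\det(v,Bv)$, which is not definite. After conjugating $B$ in $SL_2(\RR)$, this form becomes $k_1v_1^2+k_2v_2^2$ with $k_2\ge0$ and $|k_1|$ as small as we wish.

The number $p\theta+b$ is the rotation number of the preimage of $\gamma$ in its Seifert framing. So it equals $\rho(\gamma^p)-1>0$. For small $|k_1|$ it follows that $\eta_0(R)\ge c>0$ on $V\setminus\gamma$, for some open tube $V$ around $\gamma$. Since $R$ is tangent to $\gamma$, the functions $\eta_0(R)$ and $(d\log r)(R)$ are bounded there.

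Extend $\eta_0$ from $V\setminus\gamma$ to a closed form $\eta_1$ on $Y\setminus\gamma$ in the given class. With $\varphi^s$ the Reeb flow, put
\[
F_T(y)=\int_0^T\eta_1(R)(\varphi^s(y))\,ds\qquad(y\in Y\setminus\gamma).
\]
We claim that $\sup_{T>0}F_T(y)=\infty$. This is clear if the forward trajectory of $y$ eventually stays in $V$. Otherwise $\varphi^{T_n}(y)$ converges to a point of $Y\setminus V$ for some $T_n\to\infty$. Closing up these segments, we see that $F_{T_n}(y)$ differs by a bounded amount from the number of their crossings with the Birkhoff section of Theorem \ref{thm:known}(2). This number tends to infinity.

Points close enough to $\gamma$ stay in $V$ for time $2/c$, and the remaining points form a compact set. So there is $T_0$ such that every $y$ satisfies $F_T(y)\ge1$ for some $T\in(0,T_0]$. By iteration, $F_T\ge T/T_0-1-T_0\sup|\eta_1(R)|$ for all $T>0$. Fix $T$ with $F_T\ge1$ everywhere.

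The function $u=T^{-1}\int_0^TF_s\,ds$ is smooth and bounded on $Y\setminus\gamma$, and $(\eta_1+du)(R)=F_T/T$. Let $\chi:Y\to[0,1]$ vanish near $\gamma$ and equal $1$ outside $V$. By taking for $\chi$ a slowly varying function of $\log r$, we can make $\sup|d\chi(R)|$ arbitrarily small. Then $\eta=\eta_1+d(\chi u)$ satisfies
\[
\eta(R)=(1-\chi)\eta_1(R)+\chi F_T/T+u\,d\chi(R)>0. \qedhere
\]
\end{proof}

Theorem \ref{thm:upper} follows from Lemma \ref{lem:fibering} and the next proposition, in which $\lambda$ need not be dynamically convex.

\begin{prp}\label{prp:upper}
If $(\lambda,\gamma)$ has a fibering form $\eta$, then $c(\lambda,k[\gamma])\le kA(\gamma)$ for all $k\ge1$.
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{prp:upper}]
Write points of $S^3$ as $(\sqrt{1-s}\,e^{2\pi it_1},\sqrt s\,e^{2\pi it_2})$. The formulas
\[
t_1=t/p,\qquad t_2=\vartheta+bt/p,\qquad s=r^2
\]
identify a tube around $\gamma$ with a tube around $\{s=0\}$ in $L(p,b)$. They preserve orientation and take $\eta$ to $p\,dt_2$. The exteriors of the two tubes are solid tori, and $\eta$ and $p\,dt_2$ make them disk bundles over the circle. A fiber preserving diffeomorphism between their boundaries extends over the bundles, since the group of diffeomorphisms of a disk fixing its boundary is contractible \cite{Sm}. So we may regard $\lambda$ as a positive contact form on $L(p,b)$, with possibly nonstandard kernel, such that $dt_2(R)>0$ for $s>0$. Along $\gamma=\{s=0\}$ we have $\partial_{t_1}=pA(\gamma)R$.

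Fix $a>pA(\gamma)$. Choose $s_0\in(0,1)$ so that $0<\lambda(\partial_{t_1})<a(1-s)$ for $s\le s_0$. Choose a smooth nondecreasing function $f(s)$ with $f(0)=0$, $f'(0)>0$ and $f=1$ on $[s_0,1]$. For $K>0$ put
\[
\beta=f(s)\,dt_2,\qquad\lambda_1=a(1-s)\,dt_1+K\beta .
\]
This is a smooth positive contact form, with Reeb vector field
\[
R_1=\frac{a^{-1}f'\,\partial_{t_1}+K^{-1}\partial_{t_2}}{(1-s)f'+f}.
\]

\begin{cla}\label{cla:K}
For large $K$ we have $\lambda_1(R)\ge1$, $\lambda(R_1)\le1$ and $\lambda\wedge d\lambda_1+\lambda_1\wedge d\lambda>0$.
\end{cla}

\begin{proof}[\bf Proof of Claim \ref{cla:K}]
The continuous function $a(1-s)dt_1(R)$ exceeds $1$ near $\gamma$. The function $\beta(R)$ is nonnegative, and positive off $\gamma$. This gives the first inequality.

The second inequality is equivalent to
\[
K^{-1}\lambda(\partial_{t_2})\le f+f'\cdot\big(1-s-a^{-1}\lambda(\partial_{t_1})\big).
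\]
The right side is everywhere positive and does not depend on $K$.

The $3$-form in the third inequality is $K(\lambda\wedge d\beta+\beta\wedge d\lambda)$ plus a term independent of $K$. The form $\lambda\wedge d\beta=f'\lambda(\partial_{t_1})\,dt_1\wedge ds\wedge dt_2$ is nonnegative, and positive on $\gamma$. The form $\beta\wedge d\lambda=\beta(R)\,\lambda\wedge d\lambda$ is nonnegative, and positive off $\gamma$. So their sum is positive everywhere.
\end{proof}

By Claim \ref{cla:K}, $\alpha_v=(1-v)\lambda+v\lambda_1$ is a positive contact form for $0\le v\le1$, and
\[
\dot\alpha_v\wedge d\alpha_v=(1-v)\big(\lambda_1(R)-1\big)\lambda\wedge d\lambda+v\big(1-\lambda(R_1)\big)\lambda_1\wedge d\lambda_1\ge0 .
\]
Thus $\dot\alpha_v(R_v)\ge0$, where $R_v$ is the Reeb vector field of $\alpha_v$. Gray's theorem gives an isotopy $\psi_v$ with $\psi_v^*\alpha_v=e^{g_v}\lambda$, where $g_0=0$ and $\dot g_v=\dot\alpha_v(R_v)\circ\psi_v\ge0$. Hence $c(\lambda,k[\gamma])\le c(\lambda_1,k[\gamma])$.

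The form $\lambda_1$ comes from the boundary of the star-shaped toric domain bounded by the curve $(\pi|z_1|^2,\pi|z_2|^2)=(a(1-s),Kf(s))$. For any $a'>a$, this domain lies in an irrational ellipsoid $E(a',b')$ with $b'$ large. The class $[\gamma]$ corresponds to $[e_1]$. By \S\ref{sub:ech}, $c(\lambda_1,k[\gamma])\le A(e_1^k)=ka'/p$. Now let $a$ and $a'$ tend to $pA(\gamma)$.
\end{proof}

\section{The ECH index of multiply covered curves}\label{sec:index}

For a somewhere injective curve $C$ and an integer $j\ge1$, put
\begin{equation}\label{eq:b}
b_j(C)=2(j-1)\,C*C+\sum_a\big(\nu(jx_a)-\lceil x_a\rceil\big).
\end{equation}
The sum is over the ends of $C$, and each of its terms is nonnegative.

\begin{prp}\label{prp:index}
Every holomorphic current $\mathcal C=\sum d_iC_i$ in a completed cobordism satisfies
\[
I(\mathcal C)\ge\sum_id_i\big(\ind(C_i)+\kappa(C_i)\big)+\sum_i\sum_{j=1}^{d_i}b_j(C_i).
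\]
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{prp:index}]
Fix a sign $\pm$ and a simple orbit $\gamma$, and put $\theta=\pm\theta_\tau(\gamma)$. List the ends of this sign which cover $\gamma$ as $a=1,\dots,N$, where each end of $C_i$ is repeated $d_i$ times. Order the list so that $l_a/m_a$ is nonincreasing. Put $m=\sum m_a$ and
\[
\Delta=\sum_{j=1}^m\nu(j\theta)-\sum_{a,b=1}^N\max(m_al_b,m_bl_a)-\sum_{a=1}^N\big(l_a+\lceil x_a\rceil\big).
\]
By \eqref{eq:ind}, every curve satisfies $\ind-c_N=c_\tau+\sum_a(l_a+\lceil x_a\rceil)$. Together with \eqref{eq:star} and \eqref{eq:I}, this gives
\begin{equation}\label{eq:split}
I(\mathcal C)=\sum_{i,i'}d_id_{i'}\,C_i*C_{i'}+\sum_id_i\big(\ind(C_i)-c_N(C_i)\big)+\sum_{\pm,\gamma}\Delta .
\end{equation}

\begin{cla}\label{cla:Delta}
We have $\Delta\ge\sum_{a=1}^N\big(\nu(x_1+\dots+x_a)-\lceil x_a\rceil\big)$.
\end{cla}

\begin{proof}[\bf Proof of Claim \ref{cla:Delta}]
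Let $P:[0,m]\to\RR$ be the piecewise linear function with $P(0)=0$ whose graph has successive edge vectors $(m_a,l_a)$. For $b\le a$ we have $\max(m_al_b,m_bl_a)=m_al_b$. Hence
\[
\sum_{a,b}\max(m_al_b,m_bl_a)=2\int_0^mP=2\sum_{j=1}^mP(j)-\sum_al_a ,
\]
and so
\[
\Delta=\sum_{j=1}^m\big(\nu(j\theta)-2P(j)\big)-\sum_a\lceil x_a\rceil .
\]
Consider the edge $a$, lying over $[j_0,j_1]$. At its right endpoint, $P(j_1)$ is an integer and $j_1\theta-P(j_1)=x_1+\dots+x_a$. So the term with $j=j_1$ equals $\nu(x_1+\dots+x_a)$.

For $j_0<j<j_1$ we have $j\theta\ge P(j)$, so the $j$-th term is at least $\nu(P(j))-2P(j)$. These lower bounds add up to zero. Indeed, $t\mapsto\nu(t)-2t$ is odd and $1$-periodic, and $P(j)+P(j_0+j_1-j)$ is an integer.
\end{proof}

If $a$ is the $j$-th copy of some end in the list, then $x_1+\dots+x_a\ge jx_a$. Claim \ref{cla:Delta} therefore gives
\[
\sum_{\pm,\gamma}\Delta\ge\sum_i\sum_{j=1}^{d_i}\ \sum_{a\text{ end of }C_i}\big(\nu(jx_a)-\lceil x_a\rceil\big).
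\]
In \eqref{eq:split} the terms with $i\ne i'$ are nonnegative by Proposition \ref{prp:siefring}. For the remaining terms we use
\[
d^2\,C*C-d\,c_N(C)=d\,\kappa(C)+\sum_{j=1}^d2(j-1)\,C*C. \qedhere
\]
\end{proof}

\section{The lower bound under non-degeneracy}\label{sec:nondeg}

From now on $Y=L(p,1)$ with $p\ge2$, and $1\le k\le p$. This section proves the following.

\begin{prp}\label{prp:nondeg}
Let $\lambda$ be non-degenerate and dynamically convex up to $pL$, where $L>c(\lambda,kH)$. Then there is $\gamma\in\Sp$ with $[\gamma]=H$, $\mu_{\disk}(\gamma^p)=3$ and $kA(\gamma)<L$.
\end{prp}

\subsection{The cobordism}
For an orbit $\delta$, not necessarily simple, put
\[
w(\delta)=\rho(\delta)+\lceil\theta_\tau(\delta)\rceil-\theta_\tau(\delta).
\]
This does not depend on $\tau$. It replaces the device of multiplying the index formula by $3$ in \cite[\S4]{Shi2}.

Let $d$ be the order of $[\delta]$ in $H_1(Y)$. Comparing the two trivializations over $\delta^d$ shows that $d(\rho(\delta)-\theta_\tau(\delta))$ is an integer. So $d\,w(\delta)$ is an integer too. If $\delta$ is an orbit of $\lambda$ with $A(\delta)<L$, then $d\,w(\delta)\ge\rho(\delta^d)>1$. Therefore
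\begin{equation}\label{eq:w}
\rho(\delta)>\frac1p,\qquad w(\delta)\ge\frac2d\ge\frac2p .
\end{equation}
The bundle $\xi^{\otimes p}$ is trivial. Using a trivialization of it, we see that every curve in a cobordism $(\CC^2\setminus0)/G$ satisfies
\begin{equation}\label{eq:chern}
c_\tau(C)=\sum_{\text{positive ends}}(\rho-\theta_\tau)-\sum_{\text{negative ends}}(\rho-\theta_\tau).
\end{equation}

The form $\lambda$ has finitely many orbits of action less than $L$. Let $x_*\in(0,1)$ be a lower bound for the nonzero fractional parts of their rotation numbers. Choose $a_0>0$ and then an irrational $\epsilon>0$, both so small that
\[
E=E(a_0,(1+\epsilon)a_0)\subset\operatorname{int}X,\qquad\epsilon\,pL/a_0<x_* .
\]
The orbits $e_1$ and $e_2$ of $\partial E/G$ both represent $H$. In the framing given by nearby fibers of $Y\to\CP^1$,
\[
\theta_\tau(e_1)=-\frac{\epsilon}{p(1+\epsilon)},\qquad\theta_\tau(e_2)=\frac\epsilon p,\qquad\rho(e_i)-\theta_\tau(e_i)=\frac2p .
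\]
An orbit set of $\partial E/G$ of action less than $L$ has total multiplicity less than $pL/a_0$. So a negative end $a$ of action less than $L$ satisfies
\begin{equation}\label{eq:ends}
l_a=0\ \text{ if it covers }e_1,\qquad x_a>1-x_*\ \text{ if it covers }e_2 .
\end{equation}

Take a generic $J$ on the completion of $(X\setminus\operatorname{int}E)/G$, so that all somewhere injective curves have $\ind\ge0$. For $\lambda$, the class $\sigma_{kH}$ is represented in action less than $L$. For the ellipsoid it is $e_1^k$. By Proposition \ref{prp:cob} there is a broken current of total index zero from a generator of action less than $L$ to $e_1^k$.

Let $\mathcal C=\sum d_iC_i$ be its level in the cobordism, going from $\alpha$ to $\beta$. By exactness, $L>A(\alpha)\ge A(\beta)\ge A(e_1^k)$, and every $C_i$ has a positive end. The levels above $\mathcal C$ have nonnegative index, so
\begin{equation}\label{eq:total}
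I(\mathcal C)+I(\beta,e_1^k)\le0 .
\end{equation}

The total multiplicity of $\beta$ is $np+k$ for some integer $n\ge0$. For $0\le i<n$ there are $ip+k+1$ orbit sets of total multiplicity $ip+k$. All of them have smaller action than $\beta$, because $\epsilon(ip+k)<1$. Since the grading orders the generators by action,
\begin{equation}\label{eq:gain}
I(\beta,e_1^k)\ge2\sum_{i=0}^{n-1}(ip+k+1)=pn(n-1)+2nk+2n .
\end{equation}

\subsection{The components of the current}

\begin{lem}\label{lem:special}
Let $C$ be one of the $C_i$. Suppose that $\ind(C)=0$, and that $C$ has $r\ge1$ negative ends, all at the simple orbit $e_1$. Then $C$ has genus zero and exactly one positive end $a$. The orbit $\gamma$ at this end generates $H_1(Y)$, and
\[
\frac1p<\rho(\gamma)<\frac2p,\qquad x_a>1-\frac1p .
\]
Moreover $r=1$ if $p\ge3$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:special}]
By \eqref{eq:ind} and \eqref{eq:chern}, with the sum taken over the positive ends,
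\begin{equation}\label{eq:indw}
\ind(C)=2g(C)-2+h(C)+2\sum w+r\Big(2-\frac4p\Big).
\end{equation}
Thus
\[
0=2g(C)+h(C)+2\Big(\sum w-\frac2p\Big)+(r-1)\Big(2-\frac4p\Big).
\]
By \eqref{eq:w} all four terms are nonnegative, so they all vanish. In particular there is one positive end, $w(\gamma)=2/p$, and $[\gamma]$ has order $p$. Since $h(C)=0$, we have $0<1-x_a=2/p-\rho(\gamma)<1/p$.
\end{proof}

\begin{lem}\label{lem:loss}
Let $C$ be one of the $C_i$ and let $j\ge1$. If $C$ has no negative end, then $b_j(C)\ge0$. In all cases $b_j(C)\ge-2(\lceil j/p\rceil-1)$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:loss}]
If $C*C\ge0$, then $b_j(C)\ge0$ by \eqref{eq:b}. So assume that $C*C=c_N(C)+\kappa(C)<0$. We know that $\ind(C)\ge0$ and $\kappa(C)\ge0$. By \eqref{eq:cN},
\[
C*C=-1,\qquad\ind(C)=g(C)=h(C)=\kappa(C)=0 .
\]
In particular $x_a>0$ at every end. Observe that if two distinct ends satisfy $x_a+x_b\ge1$, then
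\[
\nu(jx_a)+\nu(jx_b)\ge\nu(jx_a)+\nu(j-jx_a)=2j ,
\]
and so $b_j(C)\ge-2(j-1)+2j-2=0$. There are three cases.

(a) \emph{$C$ has no negative end.} Formula \eqref{eq:indw} also holds for $r=0$, and it gives $\sum w=1$. If there were only one end, it would be contractible, and \eqref{eq:w} would give $w\ge2$. So there are two distinct ends $a,b$. At each end $w=\rho+1-x>1-x$. Hence $(1-x_a)+(1-x_b)<1$, and the observation applies.

(b) \emph{$C$ has a negative end $a$ covering $e_2$.} Then $x_a>1-x_*$ by \eqref{eq:ends}. Any positive end $b$ has $x_b\ge x_*$. The observation applies again.

(c) \emph{$C$ has negative ends, and they all cover $e_1$.} At these ends $\gcd(m_a,l_a)=m_a$ by \eqref{eq:ends}. Since $\kappa(C)=0$, Proposition \ref{prp:siefring} shows that they are simple. By Lemma \ref{lem:special}, the positive end $a$ satisfies $jx_a>j-\lceil j/p\rceil$. So $\nu(jx_a)-1\ge2(j-\lceil j/p\rceil)$, and
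\[
b_j(C)\ge-2(j-1)+2(j-\lceil j/p\rceil)=-2(\lceil j/p\rceil-1). \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prp:nondeg}]
The multiplicities $d_i$ of the components with negative ends add up to at most $np+k$. The function $j\mapsto\lceil j/p\rceil-1$ is nonnegative and nondecreasing. So Lemma \ref{lem:loss} gives
\[
\sum_i\sum_{j=1}^{d_i}b_j(C_i)\ge-2\sum_{j=1}^{np+k}\big(\lceil j/p\rceil-1\big)=-pn(n-1)-2nk .
\]
Combining this with Proposition \ref{prp:index}, \eqref{eq:total} and \eqref{eq:gain}, we obtain
\[
0\ge I(\mathcal C)+I(\beta,e_1^k)\ge\sum_id_i\big(\ind(C_i)+\kappa(C_i)\big)+2n .
\]
Hence $n=0$, and $\ind(C_i)=\kappa(C_i)=0$ for all $i$. Equality also holds in \eqref{eq:gain}. So $I(\beta,e_1^k)=0$, which means that $\beta=e_1^k$.

Consider a component with $r\ge1$ negative ends. By Proposition \ref{prp:siefring} and \eqref{eq:ends}, it is embedded and its negative ends are simple. So Lemma \ref{lem:special} applies, and $r=1$ if $p\ge3$. If $p=2$, then $r\le k\le2$ and $rH$ generates $H_1(Y)$, so again $r=1$. These components are therefore embedded cylinders, and their multiplicities add up to $k$. Among them choose a cylinder $C$ whose positive end $\gamma$ has least action. Then $[\gamma]=H$ and
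\[
kA(\gamma)\le A(\alpha)<L .
\]

Let $\tilde\gamma$ be the lift of $\gamma^p$ to $S^3$. Its image is $G$-invariant, and $1<\rho(\tilde\gamma)<2$ by Lemma \ref{lem:special}. So $\mu_{\disk}(\gamma^p)=3$, and both $\tilde\gamma$ and $\gamma$ are simple. It remains to show that $\tilde\gamma$ is a Hopf orbit.

The preimage of $C$ in $\CC^2\setminus0$ is an embedded symplectic cylinder. In cylindrical coordinates, its negative end is a graph over the trivial cylinder $(\CC\setminus0)\times\{0\}$, and this graph tends to zero with its derivatives. Cut the graph off to zero far down the end. The surface remains embedded and symplectic. After adding the origin, it becomes a properly embedded symplectic plane in $\CC^2$. Choose a compatible almost complex structure on $\CC^2$ which makes this plane holomorphic and agrees with the lift of $J$ outside $E$. By \eqref{eq:plane}, $sl(\tilde\gamma)=-1$. By Lemma \ref{lem:hopf}(2), $\tilde\gamma$ is a Hopf orbit. So $\gamma\in\Sp$ by Lemma \ref{lem:lift}.
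\end{proof}

\section{Degenerate cases and the proof of the main theorem}\label{sec:deg}

\begin{prp}\label{prp:deg}
Let $\lambda$ be any contact form on $L(p,1)$ which is dynamically convex up to $pL$, where $L>c(\lambda,kH)$. Then there is $\gamma\in\Sp$ with $[\gamma]=H$, $\mu_{\disk}(\gamma^p)=3$ and $kA(\gamma)\le c(\lambda,kH)$.
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{prp:deg}]
Take non-degenerate forms $\lambda_n\to\lambda$ in $C^\infty$, and put $L_n=c(\lambda_n,kH)+1/n$. Then $L_n\to c(\lambda,kH)$. For large $n$ we have $L_n<L$, and $\lambda_n$ is dynamically convex up to $pL$. Proposition \ref{prp:nondeg} gives $\gamma_n\in\Sp(\lambda_n)$ in the class $H$, with $\mu_{\disk}(\gamma_n^p)=3$ and $kA(\gamma_n)<L_n$. By Lemma \ref{lem:limit}, a subsequence of their preimages converges to a Hopf orbit of index $3$. This orbit is $G$-invariant. By Lemma \ref{lem:lift}, its image has the required properties.
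\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
(1) Let $\gamma_0$ be given by Proposition \ref{prp:deg} for $k=p$. By Theorem \ref{thm:upper},
\[
pA(\gamma_0)\le c(\lambda,0)\le p\AS(\lambda)\le pA(\gamma_0).
\]
So $\gamma_0$ attains the infimum. For general $k$, Proposition \ref{prp:deg} gives $k\AS(\lambda)\le c(\lambda,kH)$. Since $[\gamma_0]=H$, Theorem \ref{thm:upper} applied to $\gamma_0$ gives the opposite inequality.

(2) Let $Z\subset Y$ be the union of the orbits $\delta\in\Sp$ with $A(\delta)=\AS(\lambda)$ and $\mu_{\disk}(\delta^p)=3$. It is compact by Lemma \ref{lem:limit}. Suppose that $\gamma\in\Sp$ has $A(\gamma)=\AS(\lambda)$ and $\mu_{\disk}(\gamma^p)\ne3$. Then $\gamma$ is disjoint from $Z$. Choose a smooth function $\chi:Y\to[0,1]$ equal to $1$ near $\gamma$ and to $0$ near $Z$. Put $\lambda_s=(1-s\chi)\lambda$ for small $s>0$.

Near $\gamma$, the Reeb vector field of $\lambda_s$ is a constant multiple of $R$. So a fibering form for $(\lambda,\gamma)$ is also one for $(\lambda_s,\gamma)$ when $s$ is small. By Proposition \ref{prp:upper},
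\[
c(\lambda_s,0)\le p(1-s)\AS(\lambda).
\]
Fix $L>p\AS(\lambda)$. For small $s$, the form $\lambda_s$ is dynamically convex up to $pL$. By Proposition \ref{prp:deg} there is $\delta_s\in\Sp(\lambda_s)$ with $\mu_{\disk}(\delta_s^p)=3$ and $\lambda_s$-action at most $(1-s)\AS(\lambda)$.

By Lemma \ref{lem:limit}, along some sequence $s\to0$ the orbits $\delta_s$ converge to an orbit contained in $Z$. So some $\delta_s$ lies in the open set where $\lambda_s=\lambda$. It is then an element of $\Sp(\lambda)$ of action less than $\AS(\lambda)$, which is impossible.

Hence every minimizer has $\mu_{\disk}(\gamma^p)=3$. By \cite[Corollary 1.6]{Shi2}, an orbit of this index which binds a Birkhoff section of disk type in a dynamically convex $L(p,1)$ is elliptic. This finishes the proof.
\end{proof}

\end{document}
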